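# Online Min-Cost Matching with General Arrivals: The Optimal Trade-off between Cost and Recourse

Claude

*Autonomous unpublished manuscript*

## Abstract

When all participants of a min-cost matching market arrive online, no algorithm with irrevocable decisions has a bounded worst-case competitive ratio. We determine how much rematching removes this obstacle, and what each further unit of rematching is worth. Suppose that a perfect matching of up to $n$ requests must be maintained with at most $r$ edge changes per update. If $r$ is below a constant times $\log n$, the competitive ratio is unbounded. If $r$ is above a larger constant times $\log n$, the optimal ratio is

$$\Theta\!\left(1+\frac{\log n}{\log (r/\log n)}\right).$$

The upper bound is deterministic, holds in every metric space, allows departures, and does not depend on the aspect ratio. The lower bounds hold on the line, without departures, for randomized algorithms with amortized recourse. If the number of arrivals is known and only the final matching is evaluated, a constant number of changes per arrival suffices, and the optimal ratio is then $\Theta(\log n)$.

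## 1 Introduction

Many matching platforms have no static side: the players in a game lobby, or the riders to be pooled, all show up over time. Ascher, Balkanski, Chatzitheodorou and Gkatzelis [1] studied min-cost perfect matching with such *general arrivals*. They gave an $O(\log^2 n)$-competitive algorithm for i.i.d. requests on the line. They also proved that for a worst-case set of requests no finite ratio is possible, even in random order.

This impossibility concerns irrevocable decisions. The standard remedy is *recourse*: the algorithm may revise a few matches after each arrival. With one-sided arrivals, logarithmic recourse gives a deterministic logarithmic ratio in every metric [8]. General arrivals are harder because the optimum is not monotone. Two new requests can reduce it by an arbitrary factor, and the algorithm must follow with few changes.

The closest work is by Bhore, Filtser and Tóth [4]. For doubling dimension $\mathrm{ddim}$ and aspect ratio $\Phi$, they give a randomized algorithm with ratio $O(\mathrm{ddim}\cdot\log\Phi)$ and recourse $O(\log\Phi)$. Their deterministic algorithm, with recourse $O(\log^2 n)$, is compared with the minimum spanning tree, which can be arbitrarily more expensive than the optimal matching. Their lower bound for recourse $r$ is $\Omega(\log n/(r\log r))$, which is trivial once $r$ is logarithmic. To our knowledge, no deterministic algorithm with polylogarithmic ratio and recourse was known for general metrics.

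This paper determines the trade-off between ratio and recourse up to constant factors.

### 1.1 Our Results

In the *anytime model*, requests arrive or depart in pairs, at most $n$ are present at once, and a perfect matching is required after every update.

**Theorem 1.** *For every integer $b\ge2$, there is a deterministic polynomial-time algorithm for the anytime model that, in every metric space, has competitive ratio $O(\lceil\log_b n\rceil)$ and worst-case recourse $O(b\lceil\log_b n\rceil)$.*

With $b=2$, both quantities are $O(\log n)$. The algorithm keeps a short list of *cores*, which are cheapest subsets of the requests that omit a prescribed number of outliers. A core that omits $k$ outliers costs no more than the optimum after any $k$ further insertions or deletions of requests. Two consecutive cores differ in few requests, so their difference is described by a small and cheap matching. These differences telescope to the current instance. Each core is computed from the whole instance, not from the leftovers of the previous core, so the errors of the levels add up instead of multiplying.

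**Impossibility results (Section 5).** Neither bound in Theorem 1 can be improved. The next two theorems hold on the line and without departures. They apply to randomized algorithms, even ones that know the input in advance.

**Theorem 2.** *Every algorithm for the anytime model with a finite competitive ratio, which may depend on $n$, has amortized recourse at least $\frac12(\lfloor\log_2 n\rfloor-1)$.*

**Theorem 3.** *Every algorithm for the anytime model with amortized recourse $r$ has competitive ratio $\Omega\big(\log n/\log(2+r/\log n)\big)$.*

For a large enough constant $C$ and $r\ge C\log n$, apply Theorem 1 with $b=\Theta(r/\log n)$. Together the three theorems give the formula in the abstract, including these cases:

| Recourse per update | Optimal competitive ratio |
|---|---|
| less than $\frac12(\lfloor\log_2 n\rfloor-1)$ | unbounded |
| $C\log n$ | $\Theta(\log n)$ |
| $\log^2 n$ | $\Theta(\log n/\log\log n)$ |
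| $n^{\varepsilon}$, for fixed $0<\varepsilon\le 1$ | $\Theta(1/\varepsilon)$ |

**Known horizon (Sections 3.4 and 5.3).** In the model of [1], $n$ is known, requests may wait, and only the final matching counts. We add a budget of $r$ edge changes per arrival.

**Theorem 4.** *In the known-horizon model with budget $r\ge54$, the optimal competitive ratio is $\Theta(1+\log n/\log r)$. The upper bound is deterministic and holds in every metric space. The lower bound holds for every $r\ge1$, even for i.i.d. uniform requests on $[0,1]$.*

Thus a constant budget brings the adversarial ratio from unbounded down to $\Theta(\log n)$.

**Bipartite case (Section 6).** The algorithms extend to two-sided markets in which both sides arrive online.

**Theorem 5.** *Theorems 1 and 2, and the upper bound of Theorem 4, also hold for bipartite matching.*

The recourse threshold $\Theta(\log n)$ is therefore tight in the bipartite case too. We do not determine the optimal bipartite ratio above this threshold. Our results also leave open the classical gap for irrevocable one-sided matching.

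### 1.2 Related Work

**Min-cost matching with one-sided arrivals.** Without recourse, the optimal deterministic ratio is $2n-1$ [9, 10], and randomization gives $O(\log^2 n)$ [2]. Gupta, Krishnaswamy and Sandeep [8] obtain ratio $O(\log n)$ with amortized recourse $O(\log n)$ by rematching batches of geometrically increasing sizes. On the line, a constant ratio is possible with logarithmic amortized recourse [8, 12], and a recent preprint reports sublogarithmic recourse [18].

**Min-cost matching with general arrivals and recourse.** Besides [4], randomized hierarchical decompositions have been used for fully dynamic bipartite matching. They give an $O(\log n)$ ratio on $n$-point metrics with recourse logarithmic in the aspect ratio [8], and an $O(1/\varepsilon)$ ratio with update time about $n^\varepsilon$ in the plane [7]. Matuschke, Schmidt-Kraepelin and Verschae [11] study a two-stage problem with a single batch of arrivals. When the batch size is known, they prepare for it with a cheapest matching that leaves that many points exposed. Our cores come from this idea.

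**Techniques.** The levels and their background rebuilding follow the logarithmic method [3] and its worst-case version [13]. Shortcutting a graph to a matching of its odd-degree vertices is the classical relation between $T$-joins and matchings [5]. Gradual transformations of matchings appear in [16]. The proof of Theorem 2 uses a bit-reversal sequence, as in [17]. The proof of Theorem 3 sums over boxes of equal area and different shapes, as in Roth's discrepancy bound [15], and the resulting curve has the form of the partial-sums trade-off [14]. The lower bound in Theorem 4 is in the spirit of the chronogram method [6].

## 2 Preliminaries

**Requests and costs.** Requests are distinct objects located in a metric space with distance $d$. Several may share a location. The cost of a collection of edges is the sum of their lengths. For a set $X$ of even size, $\mathrm{Opt}(X)$ is the cost of a cheapest perfect matching of $X$. The algorithm can query distances between all requests that have appeared, including departed ones. We write $\triangle$ for symmetric difference.

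**The anytime model.** Let $P_t=\emptyset$ for $t\le0$. Update $t\ge1$ produces $P_t$ by adding two new requests to $P_{t-1}$ or removing two present ones. Hence $|P_s\triangle P_t|\le2|t-s|$. We assume $|P_t|\le n$ throughout.

After update $t$, the algorithm outputs a perfect matching $M_t$ of $P_t$. It is *$c$-competitive* if $\mathbb E[\mathrm{cost}(M_t)]\le c\cdot\mathrm{Opt}(P_t)$ for every input and every $t$. Its *worst-case recourse* is the maximum of $|M_t\triangle M_{t-1}|$. It has *amortized recourse* $r$ if, on every input with $N$ updates, $\mathbb E\sum_{t\le N}|M_t\triangle M_{t-1}|\le rN$.

**The known-horizon model.** An even number $n$ is given, and $n$ requests arrive one at a time. The algorithm keeps a matching, not necessarily perfect, on the requests that have arrived. After each arrival it may add or remove at most $r$ edges in total. After the last arrival the matching must be perfect, and its cost is compared with the optimum. The model of [1] is the case in which the only permitted change is to add an edge at the arriving request.

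## 3 The Algorithmic Framework

This section reduces the problem to maintaining a multigraph with prescribed degree parities, and introduces the pieces from which we build that multigraph. As a warm-up, it then proves the upper bound of Theorem 4.

### 3.1 Description of the Algorithmic Framework

A *plan* is a finite multiset $J$ of edges between requests that have appeared, whether or not they are still present. Its *boundary* $\partial J$ is the set of requests of odd degree. Writing $+$ for the union of multisets,

$$\partial(J+J')=\partial J\,\triangle\,\partial J'.$$

Our algorithms maintain plans, and Lemma 1 converts these into matchings. Plans are built from two objects.

- For a set $X$ and an integer $k\ge0$, let $\mathrm{core}(X,k)$ be the vertex set of a cheapest matching in $X$ with exactly $\max\{0,\lceil(|X|-k)/2\rceil\}$ edges. It omits at most $k$ requests of $X$, and it is empty if $k\ge|X|$.
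- For sets $X,Y$ of even size, let $\mathrm{link}(X,Y)$ be a cheapest perfect matching of $X\triangle Y$.

Ties are broken by a fixed rule. Both objects can be computed in polynomial time.

### 3.2 Main Lemma for the Framework

**Lemma 1.** *Let $J_0=\emptyset,J_1,J_2,\dots$ be plans revealed online, where $J_t$ is obtained from $J_{t-1}$ by $a_t$ edge insertions and deletions. One can compute online a perfect matching $M_t$ of $\partial J_t$ such that*

$$\mathrm{cost}(M_t)\le\mathrm{cost}(J_t)\qquad\text{and}\qquad|M_t\triangle M_{t-1}|\le3\big(a_t+|\partial J_t\triangle\partial J_{t-1}|\big).$$

*Proof.* Give each edge of the plan one *port* at each of its endpoints. Give each request of the boundary one additional port, called a *terminal*. Every request then has an even number of ports, and we maintain a pairing of the ports at each request.

Form an auxiliary graph on the ports by joining paired ports, and by joining the two ports of each edge. Terminals have degree one and all other ports have degree two. So the graph consists of cycles and of paths between terminals.

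Let $M_t$ match the two ends of each path. This is a perfect matching of $\partial J_t$. The paths use disjoint edges of the plan, so the triangle inequality gives the cost bound.

When the plan changes, keep every pair whose two ports still exist. An even number of ports remains at each request, and we pair them arbitrarily. A path that has lost no port is still a path of the new auxiliary graph.

Let $D=a_t+|\partial J_t\triangle\partial J_{t-1}|$. Each deleted edge or terminal lies on at most one path, so at most $D$ edges leave the matching. Since $|M_t|-|M_{t-1}|\le D/2$, at most $3D/2$ edges enter it. ∎

### 3.3 Upper Bounds for Cores and Links

The first bound says that a core remains cheap however the next few updates are chosen.

**Lemma 2.** *If $|P|$ is even and $|X\triangle P|\le k$, then $C=\mathrm{core}(X,k)$ exists and satisfies*

$$\mathrm{Opt}(C)\le\mathrm{Opt}(P)\qquad\text{and}\qquad|C\triangle P|\le2k.$$

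*Proof.* Take an optimal matching of $P$ and keep its edges that lie inside $X$. A request of $X$ that is left uncovered either lies in $X\setminus P$ or was matched to a request of $P\setminus X$. So at most $k$ requests of $X$ are uncovered, and at least $(|X|-k)/2$ edges are kept. A subset of these edges is a candidate in the definition of the core, which proves the first inequality.

For the second, $|C\triangle P|\le|X\setminus C|+|X\triangle P|\le2k$. ∎

**Lemma 3.** *The plan $\mathrm{link}(X,Y)$ has boundary $X\triangle Y$, has $|X\triangle Y|/2$ edges, and costs at most $\mathrm{Opt}(X)+\mathrm{Opt}(Y)$.*

*Proof.* The first two claims hold by definition. The union of optimal matchings of $X$ and $Y$ is a plan with boundary $X\triangle Y$. Lemma 1 turns it into a perfect matching of $X\triangle Y$ of no greater cost. ∎

### 3.4 Warm-Up: Known Horizon

*Proof of the upper bound in Theorem 4.* Let $P$ be the set of all $n$ requests. Put $b=\lfloor r/27\rfloor\ge2$ and $k_j=b^j-1$. Let $L$ be the smallest integer with $2k_L\ge n$, and set $C_L=\emptyset$.

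For $j=L-1,\dots,0$, when request number $n-k_j$ arrives, compute

$$C_j=\mathrm{core}\big(\{\text{first }n-k_j\text{ requests}\},\,k_j\big).$$

Note that $C_0=P$. By Lemma 2 and the choice of $L$, for all $0\le j\le L$,

$$\mathrm{Opt}(C_j)\le\mathrm{Opt}(P)\qquad\text{and}\qquad|C_j\triangle P|\le2k_j.$$

By Lemma 3, $\mathrm{link}(C_j,C_{j+1})$ costs at most $2\,\mathrm{Opt}(P)$ and has at most $k_j+k_{j+1}\le\frac32b^{j+1}$ edges.

We add these links to an initially empty plan. For $j\ge1$, link $j$ is added during arrivals $n-k_j,\dots,n-k_{j-1}-1$. There are $b^j-b^{j-1}\ge b^j/2$ such arrivals, so $3b$ edges per arrival suffice. Link $0$ has at most $b-1$ edges and is added at the last arrival.

Each added edge changes the boundary in two requests. By Lemma 1, the matching changes in at most $3(3b+6b)\le r$ edges per arrival. The final boundary is $C_0\triangle C_L=P$, so the final matching is perfect. It costs at most $2L\cdot\mathrm{Opt}(P)$, and $L=O(1+\log n/\log r)$. ∎

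## 4 Perfect Matchings at All Times

In the anytime model there is no final time to aim for, so cores expire and must be replaced. To bound the recourse of every single update, we perform these replacements gradually.

### 4.1 Description of the Algorithm

We use the following subroutine.

**Lemma 4.** *If $\partial J=\partial J'$, then $J$ can be transformed into $J'$ in $|J|+|J'|$ steps, each making at most three edge insertions and deletions. Every intermediate plan has boundary $\partial J$ and cost at most $2(\mathrm{cost}(J)+\mathrm{cost}(J'))$.*

*Proof.* All degrees in $J+J'$ are even, so its edges can be partitioned into closed walks. We process these walks one after another.

Consider a walk $v_0,v_1,\dots,v_p=v_0$. In step $i$, delete the edge $v_{i-1}v_i$ if it came from $J$, and insert it if it came from $J'$. The first $i$ steps together flip the degree parities of $v_0$ and $v_i$ only. We correct this with one temporary edge $v_iv_0$, which replaces the previous temporary edge and is omitted if $v_i=v_0$.

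The temporary edge is no longer than the walk. All other edges present belong to $J+J'$. This gives the cost bound. ∎

Fix $b\ge2$ and let $T_i=b^i$ for $i\ge0$. For integers $m$ and $t$, define

$$C_i^m=\mathrm{core}\big(P_{mT_i},\,6T_i\big),\qquad A_i(t)=C_i^{\lfloor t/T_i\rfloor-1}.$$

We call $A_i(t)$ the *anchor* of level $i$. It changes only when $T_i$ divides $t$.

The algorithm's plan is the union of a *buffer* and one plan for each level $i\ge0$. The buffer will have boundary $P_t\triangle A_0(t)$, and level $i$ will have boundary $A_i(t)\triangle A_{i+1}(t)$. Level $i$ works in rounds of $T_i$ updates.

> **Algorithm 1: Telescope**
>
> Initially all plans are empty, and every level starts round $0$.
>
> **When level $i$ starts round $m$,** at time $s=mT_i$, set
> $$\mathrm{Keep}_i=\mathrm{link}\big(C_i^m,A_{i+1}(s)\big),\qquad\mathrm{Pass}_i=\mathrm{link}\big(C_i^{m-1},C_i^m\big).$$
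> Use Lemma 4 to schedule a transformation of the level's current plan into $\mathrm{Keep}_i+\mathrm{Pass}_i$.
>
> **On update $t$:**
> 1. Every level performs the next $48b$ steps of its transformation, or all remaining steps if there are fewer.
> 2. Every level $i$ with $T_i\mid t$ hands $\mathrm{Pass}_i$ to level $i-1$. Level $0$ discards $\mathrm{Pass}_0$.
> 3. Replace the buffer by $\mathrm{link}(P_t,A_0(t))$.
> 4. Every level $i$ with $T_i\mid t$ starts its next round.
> 5. Output the matching that Lemma 1 derives from the union of all plans.

If $6T_i\ge n$, all cores of levels $i$ and above are empty, so level $i$ never contains an edge. Hence at most $L=\lceil\log_b n\rceil$ levels are ever active. A level needs to be created only when it first has a nonempty core, so the algorithm does not need to know $n$.

### 4.2 Analysis of the Algorithm

#### 4.2.1 Fresh cores

Call $C_j^m$ *fresh at time $t$* if $t-3T_j\le mT_j\le t$.

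**Lemma 5.** *Let $X$ and $Y$ be cores of levels at most $j$ that are fresh at time $t$. Then $\mathrm{link}(X,Y)$ costs at most $2\,\mathrm{Opt}(P_t)$ and has at most $12T_j$ edges.*

*Proof.* Suppose that $X=C_i^m$ with $i\le j$. Freshness gives $|P_{mT_i}\triangle P_t|\le6T_i$. By Lemma 2, $\mathrm{Opt}(X)\le\mathrm{Opt}(P_t)$ and $|X\triangle P_t|\le12T_j$. The same holds for $Y$, so $|X\triangle Y|\le24T_j$. Now apply Lemma 3. ∎

#### 4.2.2 The invariant of a level

**Lemma 6.** *Let $i,m\ge0$ and $s=mT_i$.*

1. *When level $i$ starts round $m$, its plan is*
$$\mathrm{link}\big(A_i(s),A_{i+1}(s-1)\big)+\mathrm{link}\big(A_{i+1}(s-1),A_{i+1}(s)\big).$$
2. *Its transformation is well defined, and is complete after line 1 of update $s+T_i$.*
3. *For $s\le t<s+T_i$, its plan after update $t$ has boundary $A_i(t)\triangle A_{i+1}(t)$ and cost at most $16\,\mathrm{Opt}(P_t)$.*

*Proof.* We use induction on $s$, for all levels simultaneously. Claim 1 holds at $s=0$, because all sets involved are empty.

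Assume claim 1 for the round starting at $s$. The starting plan has boundary $A_i(s)\triangle A_{i+1}(s)$. So does $\mathrm{Keep}_i+\mathrm{Pass}_i$, because $A_i(s)=C_i^{m-1}$. Thus Lemma 4 applies.

Fix $t$ with $s\le t<s+T_i$. Since $T_i$ divides $T_{i+1}$, we have $\lfloor t/T_{i+1}\rfloor=\lfloor s/T_{i+1}\rfloor$. Call this number $m'$. The starting plan and the target plan consist of four links in total, and these involve only the cores

$$C_i^{m-1},\quad C_i^m,\quad C_{i+1}^{m'-2},\quad C_{i+1}^{m'-1}.$$

All four cores are fresh at time $t$.

By Lemma 5, the four links have at most $48T_{i+1}=48b\,T_i$ edges in total. The round has $T_i$ updates with $48b$ steps each, which proves claim 2.

The four links also cost at most $8\,\mathrm{Opt}(P_t)$ in total. The anchors $A_i$ and $A_{i+1}$ are constant on $[s,s+T_i)$. So Lemma 4 gives claim 3.

Finally, let $s'=s+T_i$. After line 2 of update $s'$, level $i$ retains

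$$\mathrm{Keep}_i=\mathrm{link}\big(A_i(s'),A_{i+1}(s'-1)\big).$$

If $T_{i+1}\mid s'$, level $i+1$ has completed its own round and hands over $\mathrm{link}(A_{i+1}(s'-1),A_{i+1}(s'))$. Otherwise level $i$ receives nothing, and that link is empty because the anchor $A_{i+1}$ has not changed. This proves claim 1 for the next round. ∎

#### 4.2.3 Putting everything together

*Proof of Theorem 1.* By Lemma 6, the boundaries of the buffer and the levels telescope:

$$\big(P_t\triangle A_0(t)\big)\triangle\big(A_0(t)\triangle A_1(t)\big)\triangle\big(A_1(t)\triangle A_2(t)\big)\triangle\cdots=P_t,$$

since the anchors are eventually empty. So the output is a perfect matching of $P_t$.

The anchor $A_0(t)$ is fresh at time $t$, so the buffer costs at most $2\,\mathrm{Opt}(P_t)$ by Lemmas 2 and 3. By Lemmas 1 and 6,

$$\mathrm{cost}(M_t)\le(16L+2)\,\mathrm{Opt}(P_t).$$

Line 1 makes at most $144bL$ edge changes. Handing edges from one level to another does not change the overall plan. The discarded link, the old buffer and the new buffer have $O(1)$ edges each. The boundary changes in two requests. By Lemma 1, the recourse of every update is $O(bL)$. ∎

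## 5 Impossibility Results

All instances in this section lie on the line and have no departures.

### 5.1 Logarithmic Recourse Is Necessary

The instance repeatedly makes every cluster at some scale odd, and then even. Any competitive algorithm must create and then destroy the edges of that scale.

*Proof of Theorem 2.* We may assume $n=2^D$, by rounding down. Let the algorithm be $c$-competitive, and put $\eta=1/(cn^2)\le1/4$.

For $u\in\{0,\dots,n-1\}$, let $u_i$ be the $i$-th binary digit of $u$, starting with the least significant digit $u_0$. Place request $u$ at $\sum_iu_i\eta^i$. Requests arrive in increasing order of $u$, two per update.

An edge has *type $i$* if the lowest digit in which its endpoints differ is digit $i$. Such an edge has length at least $\eta^i/2$.

Suppose that $t$ requests have arrived and $2^{i+1}\mid t$. Pairing requests that differ only in digit $i$ gives a perfect matching of cost at most $n\eta^i/2$. By Markov's inequality, the algorithm has an edge of type less than $i$ with probability at most $cn\eta$. Apply this to each of the $n/2$ even values of $t$, with the largest possible $i$. With probability at least $1/2$, the following holds:

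$$\text{whenever }2^{i+1}\mid t,\text{ the matching has no edge of type less than }i.\tag{1}$$

Assume (1), and fix $0\le i\le D-2$.

- If $t\equiv2^{i+1}\pmod{2^{i+2}}$, each residue class modulo $2^{i+1}$ contains an odd number of requests. So some matching edge leaves each class. Such an edge has type at most $i$, and by (1) it has type exactly $i$. There are therefore at least $2^i$ edges of type $i$.
- If $t\equiv0\pmod{2^{i+2}}$, then (1) applied to $i+1$ shows that there is no edge of type $i$.

Hence each of the $n/2^{i+2}$ periods contains at least $2^{i+1}$ insertions and deletions of type-$i$ edges. This gives $n/2$ changes for each of the $D-1$ types, over $n/2$ updates. Since (1) has probability at least $1/2$, the amortized recourse is at least $(D-1)/2$. ∎

### 5.2 The Trade-off Is Optimal

An edge *crosses* an interval if exactly one of its endpoints lies in it. We use two facts.

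- In a perfect matching, the number of edges crossing an interval has the same parity as the number of requests in the interval.
- If $x$ is uniform in $[0,1-w]$, an edge of length $\ell$ crosses $[x,x+w]$ with probability at most $2\min(\ell,w)/(1-w)$.

We also need an estimate for a sum over scales.

**Lemma 7.** *For $\ell\ge0$, $H>0$ and $0<\delta\le1$,*

$$\sum_{h\in\{1,2,4,\dots\}}\min(1,H/h)\,\min(1,\ell h)\;\le\;\ell H\big(5+\log_2(1/\delta)\big)+\delta.$$

*Proof.* Assume $\ell>0$, and put $a=\ell H$ and $\mu=\min(1,a)$. Each term is at most $\min\{\mu,\ell h,H/h\}$.

The terms with $\ell h\le\mu$ sum to at most $2\mu$, and so do the terms with $H/h\le\mu$. The remaining values of $h$ lie in $(\mu/\ell,H/\mu)$, which contains at most $|\log_2a|+1$ powers of two. So the sum is at most $\mu(5+|\log_2a|)$.

If $a\ge1$, this is at most $5a$. If $a<1$, it equals $a(5+\log_2(1/\delta))+a\log_2(\delta/a)$, and the last term is at most $\delta$. ∎

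*Proof of Theorem 3.* Make $N=\lfloor n/2\rfloor$ updates, each inserting two independent uniform points of $[0,1]$. Matching consecutive points shows that $\mathrm{Opt}(P_t)\le1$ for all $t$. Consider a $c$-competitive algorithm with amortized recourse $r$.

A *spell* $\sigma$ consists of an edge and a maximal interval of times in $\{1,\dots,N\}$ during which that edge is in the matching. Let $\ell_\sigma$ be the length of the edge and $H_\sigma$ the number of times in the interval. Then

$$\mathbb E\sum_\sigma\ell_\sigma H_\sigma=\mathbb E\sum_{t=1}^N\mathrm{cost}(M_t)\le cN,\qquad\mathbb E[\text{number of spells}]\le rN.\tag{2}$$

Fix a power of two $h\le N/2$ and put $w=1/(4h)$. Let $I=[x,x+w]$, where $x$ is uniform in $[0,1-w]$ and independent of everything else.

For each $s\in\{0,\dots,N-h\}$, updates $s+1,\dots,s+h$ insert an odd number of requests into $I$ with probability

$$\tfrac12\big(1-(1-2w)^{2h}\big)\ge\tfrac12(1-1/e)>0.3.$$

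When this happens, the numbers of edges of $M_s$ and $M_{s+h}$ that cross $I$ have different parities. So there is a spell whose edge crosses $I$ and whose time interval contains exactly one of $s$ and $s+h$.

For a given spell, the second condition holds for at most $2\min(H_\sigma,h)$ values of $s$. The first has probability at most $\frac83\min(\ell_\sigma,w)$ over the choice of $x$. Summing over the at least $N/2$ values of $s$ gives

$$\frac{16}{3}\,\mathbb E\sum_\sigma\min(H_\sigma,h)\min(\ell_\sigma,w)\ge0.15\,N.$$

Since $w\le 1/h$, it follows that

$$\mathbb E\sum_\sigma\min(1,H_\sigma/h)\min(1,\ell_\sigma h)\ge N/36.$$

There are $K=\lfloor\log_2N\rfloor$ admissible values of $h$. Sum over them and apply Lemma 7 and (2). For every $\delta\in(0,1]$,

$$K/36\le c\big(5+\log_2(1/\delta)\big)+r\delta.$$

Taking $\delta=\min\{1,K/(72r)\}$ yields

$$c\ge\frac{K}{72\big(5+\log_2(1/\delta)\big)}=\Omega\!\left(\frac{\log n}{\log(2+r/\log n)}\right).\qquad∎$$

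### 5.3 Known Horizon

Here we use the fact that the algorithm cannot foresee the last arrivals.

*Proof of the lower bound in Theorem 4.* Let the $n$ requests be i.i.d. uniform in $[0,1]$, so the optimum is at most $1$. Let $M$ be the final matching, and write $\ell_e$ for the length of an edge $e$. Put $\varepsilon=1/(20r)$.

Fix a power of two $k\le n$ and put $w=1/(2k)$. Choose $I=[x,x+w]$ with $x$ uniform in $[0,1-w]$, independently of everything else. Let $M'$ be the matching after arrival $n-k$, so that $|M\triangle M'|\le rk$. Call an edge *short* if its length is at most $\varepsilon w$, and *long* otherwise.

Let $\beta$ be the parity of

$$\#\{\text{requests among the first }n-k\text{ that lie in }I\}+\#\{\text{short edges of }M'\text{ that cross }I\}.$$

Let $\pi$ be the parity of the number of the last $k$ requests that lie in $I$. Given $I$ and the history up to arrival $n-k$, the bit $\beta$ is fixed, while

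$$\Pr[\pi=1]=\tfrac12\big(1-(1-1/k)^k\big)\in[0.3,\,0.5].$$

Thus $\Pr[\pi\ne\beta]\ge0.3$.

Suppose that $I$ is crossed by no long edge of $M$ and by no short edge of $M\triangle M'$. Then the edges of $M$ crossing $I$ are exactly the short edges of $M'$ crossing $I$. Since $M$ is perfect, this forces $\pi=\beta$.

An edge of length $\ell$ crosses $I$ with probability at most $4\min(\ell,w)$. Therefore

$$0.3\le rk\cdot4\varepsilon w+4\,\mathbb E\sum_{e\in M:\ \ell_e>\varepsilon w}\min(\ell_e,w).$$

The first term on the right equals $0.1$, so the expectation is at least $1/20$.

Now sum over the at least $\log_2n$ choices of $k$. For an edge of length $\ell$, the scales $w\le\ell$ contribute at most $2\ell$ in total. There are at most $1+\log_2(1/\varepsilon)$ scales with $\ell<w<\ell/\varepsilon$, and each contributes $\ell$. Hence

$$\mathbb E[\mathrm{cost}(M)]\ge\frac{\log_2n}{20\big(3+\log_2(20r)\big)}.$$

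Every competitive ratio is also at least $1$, which completes the proof. ∎

## 6 Bipartite Case with Two-sided Arrivals

Each request is now *left* or *right*, and only opposite sides may be matched. In the anytime model, an update adds or removes one request of each side. In the known-horizon model, there are $n/2$ requests on each side, arriving in any order. We replace degree parities by signed degrees.

### 6.1 The Algorithm

For a set $X$ of requests, let $[X]$ be the vector that is $+1$ on the left requests of $X$, $-1$ on its right requests, and $0$ elsewhere.

A plan is now a multiset of directed edges, each of which may join any two requests. Its boundary is the vector of out-degrees minus in-degrees.

Cores are defined using bipartite matchings, so they have equally many requests on each side. For two such balanced sets, $\mathrm{link}(X,Y)$ is a cheapest perfect matching directed from the $+1$ entries of $[X]-[Y]$ to its $-1$ entries. Its boundary is $[X]-[Y]$.

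With these definitions, both algorithms are unchanged.

### 6.2 Analysis

**Lemma 1** holds for plans whose boundaries have entries in $\{0,\pm1\}$. Call the port at the start of a directed edge a *tail*, and the port at its end a *head*. Count the terminal of a $+1$ entry as a head, and that of a $-1$ entry as a tail. Every request then has equally many heads and tails, and we pair heads with tails. Each path now runs from a $+1$ entry to a $-1$ entry. After a change, the unpaired ports at each request are again balanced, so the repair and its count are as before.

**Lemma 2** has the same proof.

**Lemma 3** follows by directing an optimal matching of $X$ from left to right, and an optimal matching of $Y$ from right to left. Their union has boundary $[X]-[Y]$, and Lemma 1 shortcuts it.

**Lemma 4** follows by decomposing $J'$, together with the reversal of $J$, into directed closed walks. Step $i$ either inserts an edge of $J'$ or deletes an edge of $J$. In both cases it adds $1$ to the boundary at $v_{i-1}$ and subtracts $1$ at $v_i$. The temporary edge from $v_i$ to $v_0$ cancels the accumulated change.

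### 6.3 Proof of Theorem 5

In Algorithm 1, the starting plan and the target plan of a round both have boundary $[A_i(s)]-[A_{i+1}(s)]$. The buffer has boundary $[P_t]-[A_0(t)]$. These vectors telescope to $[P_t]$, so the output is a bipartite perfect matching. All size and cost bounds of Section 4.2 are unchanged.

In the algorithm of Section 3.4, the edges of $\mathrm{link}(C_j,C_{j+1})$ are disjoint. Each one moves two entries of the boundary from their values in $[C_{j+1}]$ to their values in $[C_j]$. So every intermediate boundary is $[X]$ for a balanced set $X$ of arrived requests, and the same analysis applies.

For Theorem 2, make request $u$ left if its binary digit sum is even, and right otherwise. Requests that differ in exactly one digit are on opposite sides. So each update inserts one request of each side, and the matchings used to bound the optimum are bipartite. The rest of that proof applies to every perfect matching. ∎
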